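\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Psef}{\mathrm{Psef}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Qed}{\unskip\nolinebreak\hfill\hbox{\quad $\square$}}
\newcommand{\Sec}{\par\vspace{\baselineskip}\noindent\refstepcounter{section}\textbf{\thesection.}\quad}
\newcommand{\Named}[1]{\par\vspace{\baselineskip}\noindent\refstepcounter{section}\textbf{\thesection.~#1.}\quad}
\newcommand{\Proof}{\par\vspace{\baselineskip}\noindent\textbf{Proof.} }

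\begin{document}
\begin{center}
{\bfseries\Large Effective classes on supersingular abelian varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\Named{Introduction}\label{intro}%
Let $X$ be an abelian variety of dimension $g$ over an algebraically closed
field $k$, and let $N_d(X)$ be the real vector space of $d$-dimensional cycles
modulo numerical equivalence. In this space we have two closed convex cones
$$\Ab_d(X)\subseteq \Psef_d(X)\, ,$$
the first generated by the classes of abelian subvarieties, the second (the
\textsl{pseudoeffective cone}) by the classes of all subvarieties. If $X$ is a
power of an elliptic curve, the first cone is an object of linear algebra, and
one would like to know whether it accounts for the second.

Debarre, Ein, Lazarsfeld and Voisin \cite[Theorem~A]{DELV} proved that it does,
for all $d$ and $g$, when $X$ is a power of a complex elliptic curve with
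complex multiplication. Both cones then coincide with the cone of strongly
positive forms. (For powers of a very general complex abelian variety see
\cite{DELV} and Rempel \cite{Rem}.) The reason is transcendental: the class of
a complex subvariety is an integral of the classes of its tangent spaces.

In this paper $k$ has characteristic $p>0$ and $X$ is \textsl{supersingular},
that is, isogenous to a power of a supersingular elliptic curve $E$. Divisor
classes then generate all cohomology of even degree, and $\Ab_d(X)$ is also
the cone generated by the products of $g-d$ nef divisor classes. We consider
two questions.
\begin{itemize}
\item[{\bf Q1:}] does the equality $\Psef_d(X)=\Ab_d(X)$ remain true?
\item[{\bf Q2:}] how is $\Ab_d(X)$ related to the subvarieties that come from
characteristic~$0$?
\end{itemize}

Our main result, Theorem~\ref{main}, is that the answer to Q1 is negative, for
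every $p$ and every $d\geq 2$, as soon as $g$ is large. For $p=3$ there is
already a counterexample on $E^{30}$. Moreover, the discrepancy between the two
cones is unbounded. On the other hand, equality does hold for $g\leq 4$
(Theorem~\ref{fourfolds}). As for Q2, we show that over $\Fpbar$ the cone
$\Ab_d(X)$ is exactly the one generated by the images of liftable varieties
(Theorem~\ref{lifting}). So there are effective classes that cannot even be
approximated by positive combinations of such images.

The counterexample is the surface of lines on the Fermat threefold of degree
$q+1$, where $q\geq3$ is a power of $p$. What we need to know about this
surface is due to Tate and Thompson \cite{Tate1}, Hotta and Matsui \cite{HM},
Lusztig \cite{Lus} and Cheng \cite{Cheng}. The obstruction is the inequality of
Criterion~\ref{crit}.

\Sec\label{linalg}%
A \textsl{quaternionic space\/} of dimension $g$ is a complex vector space $U$
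of dimension $2g$ with an antilinear map $j$ such that $j^2=-1$. Morphisms are
the $\C$-linear maps commuting with $j$. There is a basis
$e_1,f_1,\ldots,e_g,f_g$ with $f_i=je_i$, which identifies $U$ with $\Quat^g$.
We write $x_1,y_1,\ldots,x_g,y_g$ for the dual basis, and put
$$\theta_i=x_i\wedge y_i\, ,\qquad \vol=\theta_1\wedge\cdots\wedge\theta_g\, .$$
As $\GL_g(\Quat)$ is connected, another such basis gives a positive multiple of
$\vol$. A form $\Phi\in\bigwedge^{2d}U^\vee$ is called \textsl{real\/} if
$\Phi(ju_1,\ldots,ju_{2d})=\overline{\Phi(u_1,\ldots,u_{2d})}$.

Let $\Sigma_d(U)=\Sigma_d(U,j)$ be the convex cone generated by the real forms
$\pi^*\vol$, for all morphisms $\pi\colon U\to\Quat^d$. This is the cone of
strongly positive forms of Alesker and Verbitsky \cite{AV}. If for
$a\in U^\vee$ we put $a'(u)=-\overline{a(ju)}$, so that $x_i'=y_i$ and
$y_i'=-x_i$, then its generators are the forms
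$a_1\wedge a_1'\wedge\cdots\wedge a_d\wedge a_d'$. The cones $\Sigma_d$ are
preserved by pull-back under morphisms. Also, contraction with $u\wedge ju$
maps $\Sigma_d(U)$ into $\Sigma_{d-1}(U)$: for $\pi^*\vol$ with $\pi(u)\neq0$,
take $\pi(u)$ as the first basis vector of $\Quat^d$.

Let $N\subset\bigwedge^2U$ be the real subspace fixed by $j$. By a
\textsl{metric\/} we mean a Hermitian inner product for which some basis as
above is orthonormal. A metric identifies $N$ with the space of self-adjoint
endomorphisms of $(U,j)$, that is, of quaternionic Hermitian matrices. Here
$u\wedge ju$, for a unit vector $u$, corresponds to the orthogonal projector
onto $\C u+\C ju$, and
$$h=e_1\wedge f_1+\cdots+e_g\wedge f_g$$
corresponds to the identity. The positive semi-definite elements of $N$ are
the sums of elements $u\wedge ju$, and every positive definite element is the
$h$ of some metric. We write $\tr$ for half the complex trace, so that
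$\tr h=g$, and we give $N$ the inner product $\tr(\eta\eta')$. Let $N_0$ be the
orthogonal complement of $h$.

An orthogonal projector $\Pi\in N$ with $\tr\Pi=d$ defines a form $\Phi_\Pi$,
the pull-back of the form $\vol$ attached to an orthonormal basis of its image.
These forms generate $\Sigma_d(U)$. They form a compact set and all take the
value $d!$ on $h^d$; hence $\Sigma_d(U)$ is closed.

\Sec\label{cohom}%
Fix a prime $\ell\neq p$, an embedding $\Q_\ell\subset\C$ and a trivialization
of the Tate twist, and write
$\HH^i(Y)=\HH^i_{\text{\'et}}(Y,\Q_\ell)\otimes\C$. The algebra
$\End(E)\otimes\R\cong\Quat$ acts on the plane $\HH^1(E)$. It commutes with an
antilinear map $j$ of square $-1$, unique up to a scalar of modulus~$1$. We
choose this scalar so that the class of a point has the form $e\wedge je$.

For a supersingular $X$, the space $U=\HH^1(X)$ now has a unique quaternionic
structure for which all homomorphisms $X\to E$ induce morphisms. If $X'$ is
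also supersingular then $\Hom(X',X)\otimes\R$ is the space of all morphisms
$\HH^1(X)\to\HH^1(X')$; this reduces at once to the case $X=X'=E$. In
particular, the vectors $u=f^*e$ with $f\in\Hom(X,E)\otimes\Q$ are dense in
$U$. For such a vector, $u\wedge ju$ is a nef divisor class. Since the Picard
number is at most $b_2(X)=\dim N$, we find that $\NS(X)\otimes\R=N$, and that
the positive semi-definite elements of $N$ are nef.

A $d$-dimensional cycle $Z$ on $X$ defines a form
$$\Phi_Z(u_1,\ldots,u_{2d})=\int_Z u_1\cup\cdots\cup u_{2d}\, .$$
Products of divisor classes span $\bigwedge^{2d}U=\HH^{2d}(X)$, and $\Phi_Z$
takes rational values on them. Hence $\Phi_Z$ is real, and $Z\mapsto\Phi_Z$
embeds $N_d(X)$ into the space of real $2d$-forms. We view this embedding as an
inclusion.

\Named{Lemma}\label{AbSigma}%
(i) \textsl{We have $\Ab_d(X)=\Sigma_d(U)$.}

(ii) \textsl{This is the closed convex cone generated by the products of $g-d$
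nef divisor classes.}

(iii) \textsl{If $d\in\{0,1,g-1,g\}$ then $\Psef_d(X)=\Ab_d(X)$.}

\Proof (i) For a homomorphism $f\colon E^d\to X$, the cycle $f_*[E^d]$ is zero
or a positive multiple of an abelian subvariety, and every $d$-dimensional
abelian subvariety occurs. The associated form is the pull-back of $\vol$ under
$f^*\colon U\to\HH^1(E^d)$. Rational multiples of the maps $f^*$ are dense
among all morphisms, and $\Sigma_d(U)$ is closed.

(ii) Let $\eta$ be nef. By (i) we have $\tr(\Pi\eta)=\Phi_\Pi(\eta)\geq0$ for
all projectors $\Pi$ of trace $1$, so $\eta$ is a sum of elements $u\wedge ju$.
A product of $g-d$ nef classes is therefore obtained from
$\Phi_X\in\Sigma_g(U)$ by contracting with such elements and adding up, and it
lies in $\Sigma_d(U)$. Conversely, an abelian subvariety is a component of the
kernel of a surjection $X\to E^{g-d}$, so its class is a positive multiple of a
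product of nef classes.

(iii) For a curve $Z$, the linear function $\Phi_Z$ on $N$ is non-negative on
positive semi-definite matrices. It thus has the form $\eta\mapsto\tr(c\eta)$
with $c$ positive semi-definite, and diagonalizing $c$ gives
$\Phi_Z\in\Sigma_1(U)$. For $d=g-1$, use (ii) and the fact that effective
divisors on $X$ are nef. The other two cases are trivial. \Qed

\Sec\label{surfaces}%
We now take $d=2$ and fix a metric. We regard a real $4$-form $\Phi$ as the
symmetric bilinear form $\Phi(\eta,\eta')=\Phi(\eta\wedge\eta')$ on $N$. Let
$\widehat\Phi$ be the corresponding self-adjoint operator on $N$, and write
$\Tr$ for the trace of operators on $N$. We call $\Phi$ \textsl{balanced\/} if
$\Phi(h,N_0)=0$.

Let $Z\subset X$ be an irreducible surface. Then $\Phi_Z(h,h)>0$. By the Hodge
index theorem on a resolution of $Z$, the operator $\widehat\Phi_Z$ has exactly
one positive eigenvalue. So if $\Phi_Z$ is balanced, it is negative
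semi-definite on $N_0$.

On $\Quat^2$, diagonalizing $\eta$ shows that
\begin{equation}\label{eq:vol}
\vol(\eta,\eta)=(\tr\eta)^2-\tr(\eta^2)\, .
\end{equation}
The eigenvalues of $\widehat{\vol}$ are therefore $1,-1,-1,-1,-1,-1$.

\Named{Lemma}\label{traces}%
\textsl{Let $\Phi$ be a real $4$-form.}

(i) \textsl{We have $\Tr(\widehat\Phi)=-2\,\Phi(h,h)$.}

(ii) \textsl{If $\Pi$ is a projector of trace $2$ then
$\Tr(\widehat\Phi\,\widehat\Phi_\Pi)=3\,\Phi(\Pi,\Pi)$.}

\Proof The point is that on a quaternionic subspace of dimension $2$ the form
$\Phi$ has top degree, so that it is a real multiple of $\vol$.

(i) Put $p_i=e_i\wedge f_i$. The space $N$ is the orthogonal sum of the lines
$\R p_i$ and of the $4$-dimensional spaces $N_{il}$ ($i<l$) of matrices
supported in the positions $(i,l)$ and $(l,i)$. We have $\Phi(p_i,p_i)=0$. On
the span of $e_i,f_i,e_l,f_l$ we have $\Phi=c_{il}\,\vol$ with
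$c_{il}=\Phi(p_i,p_l)$. By (\ref{eq:vol}), the space $N_{il}$ contributes
$-4c_{il}$ to the trace. Finally, $\Phi(h,h)=2\sum_{i<l}c_{il}$.

(ii) On the image of $\Pi$ write $\Phi=c\,\vol$, so that $\Phi(\Pi,\Pi)=2c$.
The operator $\widehat\Phi_\Pi$ equals $\widehat{\vol}$ on $\Pi N\Pi$ and is
zero on the orthogonal complement. The trace in question is thus
$c\,\Tr(\widehat{\vol}{}^{\,2})=6c$. \Qed

\Named{Criterion}\label{crit}%
{\slshape Let $Z\subset X$ be an irreducible surface such that $\Phi_Z$ is
balanced for some metric, and let $r$ be the rank of the intersection form
$\Phi_Z$ on $N$. If $[Z]=\alpha-\alpha'$ with $\alpha,\alpha'\in\Ab_2(X)$, then
$$\alpha'\cdot h^2\ \geq\ \frac16\left(\frac{(2g+1)^2}{r-1}-5\right)
(Z\cdot h^2)\, .$$
In particular, if $5(r-1)<(2g+1)^2$ then $[Z]\notin\Ab_2(X)$.}

\Proof Put $\Phi=\Phi_Z/(Z\cdot h^2)$. As $\Phi$ is balanced and
$\Phi(h,h)=1$, we have $\Phi(h,\eta)=(\tr\eta)/g$. A projector $\Pi$ of trace
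$2$ is a nef class, so the Hodge index theorem gives
\begin{equation}\label{eq:index}
0\leq\Phi(\Pi,\Pi)\leq\Phi(\Pi,h)^2=4/g^2\, .
\end{equation}
Consider the linear function on real $4$-forms given by
$$\beta(\Psi)=6\,\Psi(h,h)-g^2\,\Tr(\widehat\Phi\,\widehat\Psi)\, .$$
We have $\Phi_\Pi(h,h)=2$, and hence $\beta(\Phi_\Pi)=12-3g^2\,\Phi(\Pi,\Pi)$
by Lemma~\ref{traces}~(ii). By (\ref{eq:index}) this number lies between $0$
and $12$. It follows that
\begin{equation}\label{eq:beta}
0\leq\beta(\Psi)\leq 6\,\Psi(h,h)\qquad\mbox{for all }\Psi\in\Sigma_2(U)\, .
\end{equation}

Next we estimate $\beta(\Phi)$. The operator $\widehat\Phi$ has the eigenvalue
$1/g$ on $h$. By Lemma~\ref{traces}~(i), its $r-1$ other non-zero eigenvalues
have sum $-(2g+1)/g$. So $r\geq2$, and the Cauchy--Schwarz inequality gives
$$g^2\,\Tr(\widehat\Phi^2)\geq1+\frac{(2g+1)^2}{r-1}\, ,\qquad\mbox{that is,}
\qquad\beta(\Phi)\leq5-\frac{(2g+1)^2}{r-1}\, .$$
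If $\Phi=\Psi-\Psi'$ with $\Psi,\Psi'\in\Sigma_2(U)$, then (\ref{eq:beta})
yields $6\,\Psi'(h,h)\geq\beta(\Psi')\geq-\beta(\Phi)$. In view of
Lemma~\ref{AbSigma}~(i), this is the stated inequality. \Qed

\Named{Example}\label{fano}%
Let $q$ be a power of $p$, let $V\subset\mathbb{P}^4$ be the threefold
$$z_0^{q+1}+z_1^{q+1}+z_2^{q+1}+z_3^{q+1}+z_4^{q+1}=0\, ,$$
and let $S$ be the scheme of lines on $V$. The finite unitary group
$G=\mathrm{U}_5(q)\subset\GL_5(\mathbb{F}_{q^2})$ acts on $V$ and on $S$. Put
$$g(q)=\tfrac12\,q(q-1)(q^2+1)\, .$$
We use the following known facts.

(a) The scheme $S$ is a smooth irreducible projective surface. Its Albanese
variety $A$ is supersingular of dimension $g(q)$, and
$$b_1(S)=b_3(V)=2g(q)\, ,\qquad b_2(S)=(q^2+1)(q^4-q^3+1)\, .$$
This is the case $m=1$ of the results on $m$-planes stated in the introduction
of \cite{Cheng}. The Betti numbers of $S$ are derived there from Lusztig's work
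\cite{Lus}.

(b) The representation of $G$ on $\HH^3(V)$ is irreducible. This is the lemma
of Tate and Thompson \cite{Tate1}; for a proof see \cite{HM}.

\Named{Lemma}\label{fanolemma}%
\textsl{Suppose $q\geq3$. The image $Z$ of the Albanese map $S\to A$ is a
surface, and $\Phi_Z$ is balanced for the metric attached to a $G$-invariant
ample class $h$ on $A$.}

\Proof Let $P\to S$ be the universal line. The map $P\to V$ is surjective,
because an irreducible surface carrying a two-dimensional family of lines is a
plane, and the smooth threefold $V$ contains no plane. So $\HH^3(V)$ embeds
$G$-equivariantly into $\HH^3(P)\cong\HH^3(S)\oplus\HH^1(S)$. The two summands
are dual to each other, and each has the same dimension as $\HH^3(V)$. By (b),
the representation $U=\HH^1(A)=\HH^1(S)$ is isomorphic to $\HH^3(V)$ or to its
dual. In particular it is irreducible.

Take $\gamma=\mathrm{diag}(\zeta,\zeta,1,1,1)\in G$, with $\zeta$ of order
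$q+1$. Its fixed locus on $V$ consists of $q+1$ points and a smooth plane curve
of degree $q+1$. As the order of $\gamma$ is prime to $p$, its Lefschetz number
is the Euler characteristic of the fixed locus \cite[Theorem~3.2]{DL}. Writing
$t$ for the trace of $\gamma$ on $\HH^3(V)$, we get
$$4-t=(q+1)+2-q(q-1)\, ,\qquad\mbox{so}\qquad t=(q-1)^2\, .$$
This is also the trace of $\gamma$ on $U$, and $2<t<2g(q)$. Suppose $Z$ were a
curve, with normalization $C$. Then $G$ would act on $C$, and $U=\HH^1(C)$ by
the universal property of $A$. But an automorphism of $C$ either is the
identity or has non-negative Lefschetz number, so its trace on $\HH^1(C)$ is
$2g(q)$ or at most $2$. This contradiction shows that $Z$ is a surface.

The group $G$ preserves $j$, the metric and $\Phi_Z$. The self-adjoint
endomorphism $\widehat\Phi_Z(h)$ of $U$ therefore commutes with $G$. By Schur's
lemma it is a multiple of $h$, which means that $\Phi_Z$ is balanced. \Qed

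\Named{Theorem}\label{main}%
\textsl{Let $q\geq3$ be a power of $p$.}

(i) \textsl{The class of the surface $Z\subset A$ does not lie in $\Ab_2(A)$.
More precisely, if $[Z]=\alpha-\alpha'$ with $\alpha,\alpha'\in\Ab_2(A)$, then}
$$\alpha'\cdot h^2\ \geq\ \frac{q^2-q-5}{6}\,(Z\cdot h^2)\, .$$

(ii) \textsl{Let $d\geq2$. For every supersingular abelian variety $X$ over $k$
of dimension $g\geq g(q)+d-2$ we have $\Ab_d(X)\subsetneq\Psef_d(X)$.}

\Proof (i) Up to a scalar, $\Phi_Z$ is the pull-back of the intersection form
of $S$. Its rank $r$ therefore satisfies
$$r-1\leq b_2(S)-1=q^2(q^4-q^3+q^2-q+1)=q^2\big(2g(q)+1\big)\, .$$
Hence
$$\frac{(2g(q)+1)^2}{r-1}\geq\frac{q^4-q^3+q^2-q+1}{q^2}>q^2-q\geq6\, ,$$
and we conclude by Lemma~\ref{fanolemma} and Criterion~\ref{crit}.

(ii) Both cones are preserved by isogenies, so we may take
$X=A\times E^{d-2}\times E^b$ with $b\geq0$. Let
$Z'=Z\times E^{d-2}\times\{0\}$. Contract $\Phi_{Z'}$ with the classes of a
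point on the $d-2$ middle factors, and restrict the result to $\HH^1(A)$. This
gives $\Phi_Z$. By section~\ref{linalg} these operations map
$\Sigma_d(\HH^1(X))$ into $\Sigma_2(\HH^1(A))$. So $[Z']\notin\Ab_d(X)$ by (i).
\Qed

\Named{Remark}\label{sizes}%
We can take $q=p$ if $p$ is odd and $q=4$ if $p=2$; we have $g(3)=30$ and
$g(4)=102$. For fixed $p$ and growing $q$, the factor in (i) grows like the
square root of $\dim(A)$. Dually, (ii) says that $X$ carries a class of
codimension $d$ that is non-negative on every $d$-dimensional abelian
subvariety and yet is not nef. For $X=A$ and $d=2$, the function $\beta$ in the
proof of Criterion~\ref{crit} is such a class.

\Sec\label{E6}%
Some lower bound on $g$ is necessary in Theorem~\ref{main}. The first case not
covered by Lemma~\ref{AbSigma}~(iii) is that of surfaces in a fourfold, and
here the Hodge index theorem turns out to determine the cone. We need the
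following standard facts.

Let $\mathfrak{k}\oplus\mathfrak{p}$ be a Cartan decomposition of the split
real Lie algebra of type $E_6$. Then $\mathfrak{k}$ is the Lie algebra of the
compact group $\Sp(4)$ of isometries of $\Quat^4$. As a representation of this
group, $\mathfrak{p}$ is the $42$-dimensional space of real $4$-forms $\Phi$
with $\Phi(h,N)=0$. A $27$-dimensional real representation of
$\mathfrak{k}\oplus\mathfrak{p}$ restricts to the representation $N_0$ of
$\Sp(4)$, and $\mathfrak{p}$ acts on it by self-adjoint operators. The
representation $\mathrm{Sym}^2(N_0)$ is the sum of four absolutely irreducible
ones, of dimensions $1$, $27$, $42$ and $308$. (See \cite{MP}.) Further,
$\mathfrak{p}$ contains a Cartan subalgebra $\mathfrak{a}$ that meets every
$\Sp(4)$-orbit, and every element of the Weyl group $W$ of $E_6$ is induced by
an element of $\Sp(4)$. (See \cite{Hel}.)

The $27$ weights are the vertices of Gosset's polytope $2_{21}$. Its facets
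form two $W$-orbits: $72$ simplices with $6$ vertices, and $27$ cross-polytopes
with $10$ vertices. All faces of lower dimension are simplices with at most $5$
vertices. (See \cite{Cox}.)

\Named{Lemma}\label{balanced4}%
\textsl{Let $g=4$. A balanced real $4$-form $\Phi$ with $\Phi(h,h)>0$ that is
negative semi-definite on $N_0$ lies in $\Sigma_2(U)$.}

\Proof Put $\Theta=\sum_{i<l}\theta_i\wedge\theta_l$. We have
$\Theta(\eta,\eta)=(\tr\eta)^2-\tr(\eta^2)$, so $\Theta$ is balanced and
$\widehat\Theta=-1$ on $N_0$. After scaling, $\Phi=\Theta+\xi$ with
$\xi\in\mathfrak{p}$. The map $\xi\mapsto\widehat\xi|_{N_0}$ and the action of
$\mathfrak{p}$ in the $27$-dimensional representation are two non-zero
equivariant maps $\mathfrak{p}\to\mathrm{Sym}^2(N_0)$. They are proportional,
and we rescale the identification of $\mathfrak{p}$ with a space of forms so
that they agree.

Acting by $\Sp(4)$, we may assume that $\xi\in\mathfrak{a}$. The eigenvalues of
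$\widehat\Phi$ on $N_0$ are then the numbers $\mu(\xi)-1$, where $\mu$ runs
over the $27$ weights. Our hypothesis says that $\xi$ lies in the polytope
$$\mathcal{P}=\{\xi\in\mathfrak{a}\mid\mu(\xi)\leq1\mbox{ for all }\mu\}\, ,$$
which is polar to $2_{21}$. By convexity it suffices to treat one vertex of
$\mathcal{P}$ in each of the two $W$-orbits. For $\xi\in\mathcal{P}$ the
weights with $\mu(\xi)=1$ are the vertices of a face of $2_{21}$. So the two
orbits consist precisely of the points for which $\widehat\Phi$ has a kernel of
dimension $10$, respectively $6$. We are thus reduced to finding two forms in
$\Sigma_2(U)$ that satisfy the hypotheses of the lemma and have kernels of
these dimensions.

The first is $\Phi_1=(\theta_1+\theta_2)\wedge(\theta_3+\theta_4)$. Split
$\eta\in N$ into two diagonal $2\times2$ blocks $\eta_1$, $\eta_2$ and an
off-diagonal part $\eta_3$. Then
$$\Phi_1(\eta,\eta)=2\,(\tr\eta_1)(\tr\eta_2)-\tr(\eta_3^2)\, .$$
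This form satisfies the hypotheses, and its kernel has dimension $5+5$.

The second is
$$\Phi_2=\Theta+x_1\wedge x_2\wedge x_3\wedge x_4
+y_1\wedge y_2\wedge y_3\wedge y_4\, .$$
Write $\eta=\tau+\sigma+j\sigma$, where
$\sigma=\sum_{i<l}\sigma_{il}\,e_i\wedge e_l$ and $\tau$ is a combination of
the $e_i\wedge f_l$. Then $\tr\eta=\tr\tau$ and
$\tr(\eta^2)=\tr(\tau^2)+2\sum|\sigma_{il}|^2$, whence
$$\Phi_2(\eta,\eta)=(\tr\tau)^2-\tr(\tau^2)
-2\big(|\sigma_{12}-\bar\sigma_{34}|^2+|\sigma_{13}+\bar\sigma_{24}|^2
+|\sigma_{14}-\bar\sigma_{23}|^2\big)\, .$$
Again the hypotheses hold, and the kernel has real dimension $6$. To see that
$\Phi_2\in\Sigma_2(U)$, let $\zeta$ be a cube root of unity, and put
$a=x_1+\zeta y_2$ and $b=x_3+\bar\zeta y_4$. Then
\begin{align*}
a\wedge a'&=\theta_1+\theta_2-\bar\zeta\,x_1\wedge x_2-\zeta\,y_1\wedge y_2\, ,\\
b\wedge b'&=\theta_3+\theta_4-\zeta\,x_3\wedge x_4-\bar\zeta\,y_3\wedge y_4\, .
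\end{align*}
The average of $a\wedge a'\wedge b\wedge b'$ over the three values of $\zeta$
equals $\Phi_2-\theta_1\wedge\theta_2-\theta_3\wedge\theta_4$. \Qed

\Named{Theorem}\label{fourfolds}%
\textsl{If $X$ is supersingular of dimension $g\leq4$ then
$\Psef_d(X)=\Ab_d(X)$ for all $d$.}

\Proof By Lemma~\ref{AbSigma} we only have to show that
$\Phi_Z\in\Sigma_2(U)$ when $g=4$ and $Z$ is an irreducible surface. Choose a
metric for which $h$ is the class of an ample divisor.

Assume first that $\Phi_Z(\Pi,\Pi)>0$ for all projectors $\Pi$ of trace $2$. By
compactness these numbers are bounded below by some $c>0$. Let $\eta\in N$ be
positive definite with $\eta^4=h^4$. Its eigenvalues
$\lambda_1\geq\cdots\geq\lambda_4$ have product $1$, and diagonalizing $\eta$
gives
$$\Phi_Z(\eta,\eta)\geq c\,\lambda_1\lambda_2\geq c\,\lambda_1^{2/3}\, .$$
So $\Phi_Z(\eta,\eta)$ attains a minimum on the set of such $\eta$. Pass to a
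metric for which this minimum is attained at $h$. The tangent space of the set
at $h$ is $N_0$, so $\Phi_Z(h,N_0)=0$. Thus $\Phi_Z$ is balanced, and by
section~\ref{surfaces} we can apply Lemma~\ref{balanced4}.

We reduce the general case to this one by approximation. For $n\geq1$ consider,
on the sixfold $Z\times X$, the map $m_n(z,x)=nz+x$ to $X$ and the ample class
$L_n=\mathrm{pr}_1^*h+n\,\mathrm{pr}_2^*h$. Let $\Psi_n$ be the form attached
to the cycle $m_{n*}(L_n^4)$. We have
$m_n^*\eta=n^2\,\mathrm{pr}_1^*\eta+O(n)$, so $n^{-8}\Psi_n$ tends to
$(h^4)\,\Phi_Z$. If we expand $L_n^4$ in
$\Psi_n(\Pi,\Pi)=(m_n^*\Pi)^2\cdot L_n^4$, all terms are intersections of nef
classes, and the term with $\mathrm{pr}_1^*h^2\cdot\mathrm{pr}_2^*h^2$ equals
$6n^2(Z\cdot h^2)(\Pi^2\cdot h^2)>0$. By Bertini's theorem a multiple of
$L_n^4$ is represented by an irreducible surface. Hence $\Psi_n$ is a positive
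multiple of the class of an irreducible surface in $X$, to which the first case
applies. As $\Sigma_2(U)$ is closed, the theorem follows. \Qed

\Sec\label{liftdef}%
Finally we turn to question Q2. From now on $k=\Fpbar$. We call a connected
smooth projective variety \textsl{liftable\/} if it is the special fibre of a
smooth projective scheme over a complete discrete valuation ring of
characteristic $0$ with residue field $k$. When such a variety maps to $X$, we
do not ask that $X$ or the map lift with it.

A lifting provides a second quaternionic structure on cohomology, coming from
Hodge theory. We compare the two by the polar decomposition, as is familiar
from the work of Mostow \cite{Mos} and of Kempf and Ness \cite{KN}.

\Named{Lemma}\label{polar}%
\textsl{Let $j$ and $J$ be two quaternionic structures on a complex vector
space $U$. Let $\omega\in\bigwedge^2U^\vee$ and $\Phi\in\bigwedge^{2d}U^\vee$
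be real for both, and suppose that $\omega(u,ju)>0$ and $\omega(u,Ju)>0$ for
all $u\neq0$. If $\Phi\in\Sigma_d(U,J)$ then $\Phi\in\Sigma_d(U,j)$.}

\Proof The linear map $T=jJ^{-1}$ fixes $\Phi$ and satisfies $JTJ^{-1}=T^{-1}$.
The two positive definite Hermitian forms $\omega(u,Jv)$ and
$\omega(u,jv)=\omega(u,JT^{-1}v)$ differ by $T^{-1}$. So $T$ is diagonalizable
with positive eigenvalues. Its positive square root $\gamma$ again fixes $\Phi$
and satisfies $J\gamma J^{-1}=\gamma^{-1}$. Hence
$\gamma J\gamma^{-1}=TJ=j$. Thus $\gamma^{-1}$ is a morphism $(U,j)\to(U,J)$,
and $\Phi$ is its own pull-back under this morphism. \Qed

\Named{Theorem}\label{lifting}%
\textsl{Let $X$ be a supersingular abelian variety over $\Fpbar$. Then
$\Ab_d(X)$ is the closed convex cone generated by the classes of the
$d$-dimensional subvarieties of the form $f(Y)$, where $Y$ is liftable and
$f\colon Y\to X$ is a morphism.}

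\Proof An abelian subvariety is an image of $E^d$, which is liftable.
Conversely, let $Z=f(Y)$ have dimension $d\geq1$, with $Y$ liftable of
dimension $n$. Let $L$ be a relatively very ample class on the lifting, and
define forms on $H=\HH^1(Y)$ by
$$\omega(u_1,u_2)=\int_Yu_1u_2\,L^{n-1}\, ,\qquad
\Phi(u_1,\ldots,u_{2d})=\int_Yu_1\cdots u_{2d}\,L^{n-d}\, .$$
Up to isogeny, the Albanese variety of $Y$ is a product $B\times B'$, where $B$
is supersingular and $B'$ has no supersingular factor. Put
$U=\HH^1(B)\subseteq H$, with the structure $j$ of section~\ref{cohom}. Then
$f^*$ is a morphism of quaternionic spaces $\HH^1(X)\to U$, and the pull-back
of $\Phi|_U$ under it is a positive multiple of $\Phi_Z$. It is therefore
enough to prove that $\Phi|_U\in\Sigma_d(U,j)$.

Embed the fraction field of the valuation ring into $\C$, and let $Y_\C$ be the
resulting complex fibre. Smooth proper base change identifies $H$ with
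$\HH^1(Y_\C,\C)$. We may assume the Tate twist to be trivialized by $2\pi i$,
so that $\omega$ and $\Phi$ are given by the usual integrals. Define $J$ on
complex $1$-forms by $J\alpha=i\bar\alpha$ and $J\bar\alpha=-i\alpha$ for
$\alpha$ of type $(1,0)$. This gives a quaternionic structure on $H$, and
$\omega(u,Ju)>0$ for $u\neq0$ by the Hodge--Riemann relations. Both $\omega$
and $\Phi$ are real for $J$. Now $\Phi$ is given by integration over a smooth
$d$-dimensional complete intersection $M\subseteq Y_\C$. For every $x\in M$,
restriction of harmonic forms is a morphism $H\to T_x^*M\otimes_\R\C$, and
$dz\wedge J\,dz=i\,dz\wedge d\bar z$. So $\Phi$ is an integral of forms
$\pi^*\vol$ against a positive measure, and $\Phi\in\Sigma_d(H,J)$.

The subspace $U$ need not be stable under $J$. To remedy this, let
$K\subset\GL(H)$ be the algebraic group fixing $\omega$ and $\Phi$. For the
Hermitian form $\omega(u,Jv)$, the adjoint of $\gamma\in K$ is
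$J^{-1}\gamma^{-1}J$, which again lies in $K$. So $K$ is a self-adjoint group,
and its unitary elements, which are those commuting with $J$, form a maximal
compact subgroup \cite{Mos}. Every compact subgroup of $K$ is conjugate to a
subgroup of this one.

Choose a finite field $\mathbb{F}_{s^2}$ over which $Y$, $L$ and the isogeny to
$B\times B'$ are defined, and let $F$ be $s^{-1}$ times the Frobenius
endomorphism of $H$. Then $F\in K$. By Weil's theorem, $F$ is semi-simple with
eigenvalues of modulus $1$, so it lies in a compact subgroup of $K$. After
enlarging the field we may assume that no eigenvalue is a root of unity other
than $1$. An abelian variety is supersingular exactly when its normalized
Frobenius eigenvalues are roots of unity \cite{Tate2}, so $U=\ker(F-1)$. Now
replace $J$ by a conjugate under $K$ that commutes with $F$. This preserves the
properties of $\omega$ and $\Phi$ found above, and makes $U$ stable under $J$.
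In particular, $\Phi|_U\in\Sigma_d(U,J)$ and $\omega|_U$ is non-degenerate.

The forms $\omega|_U$ and $\Phi|_U$ are attached to effective cycles on $B$, so
they are real for $j$. As $u\wedge ju$ is nef, the Hermitian form
$\omega(u,jv)$ on $U$ is positive semi-definite. Being non-degenerate, it is
positive definite. Lemma~\ref{polar} now gives $\Phi|_U\in\Sigma_d(U,j)$. \Qed

\Named{Remark}\label{final}%
(i) A rational map from a smooth variety to an abelian variety is a morphism.
So Theorems~\ref{main} and~\ref{lifting} show that for $q\geq3$ the surface $S$
is not rationally dominated by a liftable variety. The existence of surfaces
with this property was first proved, by a different method, by van Dobben de
Bruyn \cite{vDdB}. Here the obstruction depends only on the numerical class of
the Albanese image, and it persists in a neighbourhood of that class.

(ii) We have not determined the smallest dimension in which Q1 has a negative
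answer. It lies between $5$ and $g(q)$, with $q$ as in Remark~\ref{sizes}. Our
examples have codimension at least $g(q)-2$, and we leave open the case of
codimension $2$ for $g\geq5$, as well as the analogous question for powers of
an ordinary elliptic curve over $\Fpbar$.

\begin{thebibliography}{99}
\small

\bibitem{AV} S.~Alesker and M.~Verbitsky, \textsl{Plurisubharmonic functions on
hypercomplex manifolds and HKT-geometry}, J.\ Geom.\ Anal.\ 16 (2006),
375--399.

\bibitem{Cheng} R.~Cheng, \textsl{$q$-bic hypersurfaces and their Fano
schemes}, arXiv:2307.06160.

\bibitem{Cox} H.S.M.~Coxeter, \textsl{The polytope $2_{21}$, whose twenty-seven
vertices correspond to the lines on the general cubic surface}, Amer.\ J.\
Math.\ 62 (1940), 457--486.

\bibitem{DELV} O.~Debarre, L.~Ein, R.~Lazarsfeld and C.~Voisin,
\textsl{Pseudoeffective and nef classes on abelian varieties}, Compositio
Math.\ 147 (2011), 1793--1818.

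\bibitem{DL} P.~Deligne and G.~Lusztig, \textsl{Representations of reductive
groups over finite fields}, Ann.\ of Math.\ 103 (1976), 103--161.

\bibitem{vDdB} R.~van Dobben de Bruyn, \textsl{A variety that cannot be
dominated by one that lifts}, Duke Math.\ J.\ 170 (2021), 1251--1289.

\bibitem{Hel} S.~Helgason, \textsl{Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, 1978.

\bibitem{HM} R.~Hotta and K.~Matsui, \textsl{On a lemma of Tate--Thompson},
Hiroshima Math.\ J.\ 8 (1978), 255--268.

\bibitem{KN} G.~Kempf and L.~Ness, \textsl{The length of vectors in
representation spaces}, in: Algebraic geometry (Copenhagen, 1978), Lecture
Notes in Math.\ 732, Springer, 1979, 233--243.

\bibitem{Lus} G.~Lusztig, \textsl{Coxeter orbits and eigenspaces of Frobenius},
Invent.\ Math.\ 38 (1976), 101--159.

\bibitem{MP} W.G.~McKay and J.~Patera, \textsl{Tables of dimensions, indices,
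and branching rules for representations of simple Lie algebras}, Marcel Dekker,
1981.

\bibitem{Mos} G.D.~Mostow, \textsl{Self-adjoint groups}, Ann.\ of Math.\ 62
(1955), 44--55.

\bibitem{Rem} M.~Rempel, \textsl{Cycles positifs dans les vari\'et\'es
ab\'eliennes}, arXiv:1109.2483.

\bibitem{Tate1} J.~Tate, \textsl{Algebraic cycles and poles of zeta functions},
in: Arithmetical algebraic geometry (Purdue, 1963), Harper \& Row, 1965,
93--110.

\bibitem{Tate2} J.~Tate, \textsl{Endomorphisms of abelian varieties over finite
fields}, Invent.\ Math.\ 2 (1966), 134--144.

\end{thebibliography}
\end{document}
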